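# Hard Provability Logics via Realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $\mathcal{PL}(T,U)$ for the provability logic of $T$ relative to $U$, and $\mathcal{PL}_{\Sigma_1}(T,U)$ for its variant with $\Sigma_1$-substitutions. Mojtahedi axiomatized $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$, proved it decidable, and showed that it is the hardest in a family of relative provability logics of $\mathsf{HA}$, $\mathsf{PA}$, $\mathsf{HA}^*$ and $\mathsf{PA}^*$. We give a short proof that assumes no arithmetical completeness theorem. Its main ingredient is a Solovay function that responds to a proof by running a Kleene realizer of the conclusion. We also correct the characterization of one member of the family, $\mathcal{PL}(\mathsf{PA}^*,\mathbb N)$.

## 1 Introduction

General background on provability logic can be found in [AB04, BV06]. The following results lead to our subject.

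1. $\mathcal{PL}(\mathsf{PA},\mathsf{PA})=\mathsf{GL}$, and adding reflection gives $\mathcal{PL}(\mathsf{PA},\mathbb N)$ [Sol76]. Both completeness theorems reduce to their $\Sigma_1$ versions [AM15].
2. $\mathsf{HA}$ obeys principles outside $\mathsf{GL}$, such as Leivant's principle [Lei75].
3. $\mathcal{PL}(\mathsf{PA}^*,\mathsf{PA}^*)=\mathsf{iGLCT}$ [Vis82].
4. Under $\Sigma_1$-substitutions, a formula is provable in $\mathsf{HA}$ exactly when its NNIL approximation is [Vis02].
5. $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathsf{HA})=\mathsf{iH}_\sigma$ [AM18], with a second proof in [VZ19]. The case of $\mathsf{HA}^*$ is treated in [AM19].

Building on these, Mojtahedi [Moj19] obtained the theorem that we reprove.

**Main Theorem.** *The logic $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$ is $\mathsf{iH}_\sigma$ plus reflection and excluded middle, and it is decidable. The other logics listed in Theorems 3.8 and 4.2 reduce to it propositionally.*

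The obstacle is that a Solovay function for $\mathsf{HA}$ must follow two relations, a modal one and an intuitionistic one. There are two earlier ways to control the intuitionistic moves.

- Ardeshir and Mojtahedi [AM18] compare inconsistency ranks in fragments of $\mathsf{PA}$, following Berarducci [Ber90]. They verify the construction with an arithmetical refinement of Leivant's principle. The proof in [Moj19] imports their function, its lemmas and a modal conservativity theorem, and adds further Kripke completeness theorems. It uses a second Solovay construction for $\mathsf{PA}$ relative to $\mathsf{HA}$.
- Visser and Zoethout [VZ19] prove item 5 with a slow provability predicate and an auxiliary theory that proves its own completeness. See also [Sie23].

We need neither ranks nor a second provability predicate. When our function sees a proof of a formula, it jumps to a node refuting that formula and starts running a realizer. The realizer chooses at disjunctions. The function chooses at conjunctions, and at an implication it climbs so as to make the antecedent true. A correct realizer forces another jump, and this gives the embedding. On the modal side, one canonical model replaces the conservativity and Kripke completeness theorems.

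The climbing function and the sound root are Solovay's. The choice of formulas and models comes from [AM18], and sentences saying that a node is reached also appear in [AM18, VZ19]. Realizability has long been used for de Jongh's theorem [dJ70, vO91]. What appears to be new is letting a realizer steer a Solovay function. As in [Moj19], we quote the *soundness* of $\mathsf{iH}_\sigma$ and item 4. All arithmetical completeness statements are proved here.

## 2 Definitions and Preliminaries

Modal formulas are built from variables and $\bot$ by $\wedge,\vee,\to,\Box$. Put $\neg A:=A\to\bot$, $\top:=\neg\bot$ and $\boxdot A:=A\wedge\Box A$.

A substitution $\sigma$ sends variables to arithmetical sentences. Its extension $\sigma_T$ commutes with the connectives and reads $\Box$ as provability $\Box_T$ in $T$. We have $A\in\mathcal{PL}(T,U)$ if $U\vdash\sigma_T(A)$ for all $\sigma$. For $\mathcal{PL}_{\Sigma_1}(T,U)$, the values of $\sigma$ are restricted to $\Sigma_1$-sentences. When $U=\mathbb N$, provability in $U$ means truth.

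A formula is *basic* if it is $\bot$, a variable or a boxed formula. The letter $s$ always denotes a basic formula. A formula is *simple* if every implication in it, including those under boxes, has a basic antecedent. Up to equivalence, these are the TNNIL formulas of [AM18].

### 2.1 NNIL approximations and modal systems

**Theorem 2.1** ([Vis02]). *For non-modal $A$, the NNIL algorithm computes a simple formula $A^*$ in the variables of $A$ such that $\mathsf{IPC}\vdash A^*\to A$, and $\mathsf{HA}\vdash\sigma_{\mathsf{HA}}(\Box A\leftrightarrow\Box A^*)$ for every $\Sigma_1$-substitution $\sigma$.*

For modal $A$, compute $A^*$ by treating the outermost boxed subformulas as variables. These denote $\Sigma_1$-sentences, so both displayed properties persist. Define $A^-$ recursively by replacing each outermost $\Box B$ in $A$ with $\Box(B^-)^*$. Every boxed subformula of $A^-$ is then simple.

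Leivant's translation is given by
$$s^l=s,\qquad (A\wedge B)^l=A^l\wedge B^l,\qquad (A\vee B)^l=\boxdot A^l\vee\boxdot B^l .$$
Further, $(A\to B)^l$ is $A\to B^l$ if $A$ has no implication outside boxes, and is $A\to B$ otherwise.

**Definition 2.2.** The logic $\mathsf{iGL}$ is intuitionistic logic with the schemas K, 4 and $\Box(\Box A\to A)\to\Box A$, closed under necessitation. We extend it by the following schemas, with modus ponens as the only further rule.

| Name | Schema | Name | Schema |
|---|---|---|---|
| $\mathsf{C_a}$ | $p\to\Box p$, for variables $p$ | $\mathsf P$ | $A\vee\neg A$ |
| $\mathsf{Le}^+$ | $\Box A\to\Box A^l$ | $\mathsf S$ | $\Box A\to A$ |
| $\mathsf V$ | $A\leftrightarrow A^-$ | $\mathsf C$ | $A\to\Box A$ |
| $\mathsf T$ | $\Box(A\to B)\to A\vee(A\to B)$ | | |

An underlined name adds the instances of the schema, an overlined name adds their boxes, and a plain name adds both. Systems without underlined schemas are therefore closed under necessitation. Put $\mathsf{GL}:=\mathsf{iGLP}$ and $\mathsf{iH}_\sigma:=\mathsf{iGLC_aLe^+V}$.

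The schema $\mathsf{C_a}$ belongs to $\mathsf{iH}_\sigma$ in [AM18]. The abbreviated definition in [Moj19] does not list it, although the proofs there use it.

**Theorem 2.3** (Soundness, [AM18, Theorem 6.3]). *If $\mathsf{iH}_\sigma\vdash A$, then $\mathsf{HA}\vdash\sigma_{\mathsf{HA}}(A)$ for every $\Sigma_1$-substitution $\sigma$.*

### 2.2 Preliminaries from arithmetic

In arithmetical formulas, $\Box$ means $\Box_{\mathsf{HA}}$. We use symbols for primitive recursive functions, provable $\Sigma_1$-completeness and the recursion theorem, all of which are available in $\mathsf{HA}$ [TvD88].

A *clause* is a formula $s_1\to(\cdots\to(s_n\to s'_1\vee\dots\vee s'_m))$. Let $\operatorname{cnf}(A)$ be a conjunction of clauses classically equivalent to $A$, built from $\bot$ and the outermost basic subformulas of $A$. Provably in $\mathsf{HA}$, the theory $\mathsf{PA}$ is $\Pi_2$-conservative over $\mathsf{HA}$ [Fri78]. This covers implications between $\Sigma_1$-sentences, so for $\Sigma_1$-substitutions
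$$\mathsf{HA}\vdash\ \Box_{\mathsf{PA}}\,\sigma_{\mathsf{HA}}(A)\leftrightarrow\Box\,\sigma_{\mathsf{HA}}(\operatorname{cnf}A).\tag{2.1}$$

Let $e:\varphi$ be the arithmetical statement that the program $e$ halts on input $0$ with an output that Kleene-realizes $\varphi$. See [Tro73, §3.2] or [TvD88, §4.4].

**Lemma 2.4.** *There are primitive recursive operations $\pi_0e$, $\pi_1e$ and $e\cdot S$ such that $\mathsf{HA}$ proves the following, for any sentences $\varphi,\varphi_0,\varphi_1$ and any $\Sigma_1$-sentence $S$.*

1. *If $e:S$, then $S$.*
2. *If $e:\varphi_0\wedge\varphi_1$, then $\pi_ie:\varphi_i$ for $i=0,1$.*
3. *If $e:\varphi_0\vee\varphi_1$, then $e$ halts and $\pi_1e:\varphi_i$, where $i$ is the side selected by the output.*
4. *If $e:(S\to\varphi)$ and $S$, then $e\cdot S:\varphi$.*
5. *If $\Box\varphi$, then $\exists e\,\Box(\dot e:\varphi)$.*

*Proof.* A realizer of $S=\exists x\,(h(x)=0)$ is a pair whose first component is a witness. This gives (1).

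The program $\pi_ie$ runs $e$ and returns component $i$ of the output pair. An output selects side $0$ if its component $0$ is zero, and side $1$ otherwise. The program $e\cdot S$ runs $e$, searches for a witness of $S$, and applies the output of $e$ to the resulting realizer of $S$. Now (2)–(4) follow from the defining clauses of realizability.

Item (5) is the soundness theorem for realizability. Its proof transforms a derivation of $\varphi$, by primitive recursion, into a program $e$ and a derivation of $\bar e:\varphi$. It is therefore available inside $\mathsf{HA}$. ∎

In (5), halting is asserted only under the box. No formalized disjunction or existence property is involved.

### 2.3 Intuitionistic modal Kripke semantics

A model has a partial order $\preccurlyeq$, which interprets $\to$, and a relation $\sqsubset$, which interprets $\Box$. Variables persist along $\preccurlyeq$, and $w\preccurlyeq v\sqsubset x$ implies $w\sqsubset x$. Hence all formulas persist along $\preccurlyeq$.

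A model is *strong* if it is finite and $w\sqsubset v$ implies $w\prec v$. Then $\sqsubset$ is transitive and irreflexive. Taking a $\sqsubset$-maximal counterexample shows that in a strong model
$$w\nVdash\Box B\quad\Longrightarrow\quad v\Vdash\Box B\ \text{ and }\ v\nVdash B\ \text{ for some }v\sqsupset w.\tag{2.2}$$
For a set $X$ of formulas, a node $r$ is *$X$-sound* if $r\Vdash\Box B$ implies $r\Vdash B$ whenever $\Box B\in X$.

A *prime extension* of a system $L$ is a consistent set $u\supseteq L$ that is closed under modus ponens and contains a disjunct of each of its disjunctions. If $L\nvdash G\to A$, then some prime extension contains $G$ and omits $A$.

## 3 Relative $\Sigma_1$-provability logics for $\mathsf{HA}$

Throughout this section, $X$ is a finite set of simple formulas closed under subformulas.

### 3.1 Kripke semantics

For simple $B$, put $\widehat B:=\boxdot B^l$. The definition of $(\cdot)^l$ shows that $\mathsf{iGLC_a}$ proves
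$$\begin{gathered}\widehat B\to B\wedge\Box\widehat B,\qquad \widehat s\leftrightarrow s,\qquad \widehat{s\to C}\wedge s\to\widehat C,\\ \widehat{B\wedge C}\leftrightarrow\widehat B\wedge\widehat C,\qquad \widehat{B\vee C}\leftrightarrow\widehat B\vee\widehat C .\end{gathered}\tag{3.1}$$
Here $B^l\to B$ follows by induction on $B$, and the two laws involving $s$ use $s\to\Box s$.

**Lemma 3.1.** *Let $L\supseteq\mathsf{iGLC_a}$ be closed under modus ponens and necessitation, and suppose $L\vdash\Box B\to\Box\widehat B$ for all $\Box B\in X$. There is a strong model with a node $|u|$ for each prime extension $u$ of $L$, such that for $B\in X$,*
$$|u|\Vdash B\iff\widehat B\in u .$$

*Proof.* The nodes are the sets $|u|:=\{B\in X:\widehat B\in u\}$, ordered by inclusion. A node forces the variables it contains. Put $w\sqsubset v$ if $w\subsetneq v$ and $C\in v$ for all $\Box C\in w$. This is a strong model.

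We show by induction that a formula of $X$ is forced at $w=|u|$ exactly when it belongs to $w$. By (3.1) and the definition of $\sqsubset$, only two cases need an argument. Let $G:=\bigwedge_{D\in w}\widehat D$. Then $G\in u$ and $L\vdash G\to\Box G$.

*Suppose $(s\to C)\notin w$.* If $L$ proved $G\wedge s\to\widehat C$, it would prove $G\to(s\to C^l)$. By necessitation it would prove $G\to\boxdot(s\to C^l)$, which puts $s\to C$ in $w$. So some prime extension $u'$ contains $G$ and $s$ and omits $\widehat C$. The node $|u'|\supseteq w$ forces $s$ but not $C$.

*Suppose $\Box B\notin w$.* Let $H:=G\wedge\bigwedge_{\Box C\in w}\widehat C$. By the hypothesis on $L$, we have $\Box H\in u$. If $L$ proved $H\wedge\Box B\to\widehat B$, then $u$ would contain $\Box(\Box B\to B)$, and hence $\Box B$. So some prime extension $u'$ contains $H$ and $\Box B$ and omits $\widehat B$. Then $w\sqsubset|u'|$ and $|u'|\nVdash B$. ∎

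The next lemma is the familiar addition of a tail; compare [Smo85].

**Lemma 3.2.** *If $B$ fails at a node of a strong model, then $\Box B$ fails at an $X$-sound node of some strong model.*

*Proof.* Add nodes $r_0,r_1,\dots$ one at a time. Each forces no variable and lies below all earlier nodes in both relations. The set of formulas of $X$ forced at $r_n$ decreases with $n$, so some $r_n$ and $r_{n+1}$ agree on $X$. Stop there. Since $r_{n+1}\sqsubset r_n$, the node $r_{n+1}$ is $X$-sound, and it does not force $\Box B$. ∎

### 3.2 Arithmetical interpretations

**Theorem 3.3.** *Let $r$ be an $X$-sound node of a strong model. There is a $\Sigma_1$-substitution $\sigma$ such that, for every basic $s\in X$,*
$$\mathbb N\models\sigma_{\mathsf{HA}}(s)\iff r\Vdash s .$$

We give the construction and three lemmas, and then finish the proof.

Let $g$ be a program, to be fixed below. For $B\in X$, let $[B]$ be the $\Sigma_1$-sentence "$g$ halts on input $\ulcorner B\urcorner$". Define the sentence $B^\circ$ by setting $s^\circ:=[s]$ and letting $(\cdot)^\circ$ commute with $\wedge,\vee,\to$.

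A *claim* is a pair $(C,e)$ with $C\in X$. It is *correct* if $e:C^\circ$. The state at time $t$ consists of a node $w_t$ and at most one claim. Initially $w_0=r$ and there is no claim. The next state is given by the first applicable rule below. All choices are made from fixed finite tables, and whatever is not mentioned stays unchanged.

- **Jump.** Suppose $t=\langle\ulcorner B\urcorner,e,d\rangle$, where $\Box B\in X$, $w_t\nVdash\Box B$, and $d$ is an $\mathsf{HA}$-proof of $\bar e:B^\circ$. By (2.2), choose $w_{t+1}\sqsupset w_t$ forcing $\Box B$ but not $B$. The claim becomes $(B,e)$. We call such a time $t$ a *jump*.
- **Conjunction.** If the claim is $(C_0\wedge C_1,e)$, choose $i$ with $w_t\nVdash C_i$. The claim becomes $(C_i,\pi_ie)$.
- **Disjunction.** If the claim is $(C_0\vee C_1,e)$ and $e$ halts within $t$ steps, selecting side $i$, the claim becomes $(C_i,\pi_1e)$.
- **Implication.** If the claim is $(s\to D,e)$, choose $w_{t+1}\succcurlyeq w_t$ forcing $s$ but not $D$. The claim becomes $(D,e\cdot[s])$.

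Induction on $t$, within $\mathsf{HA}$, shows that $w_t\preccurlyeq w_{t+1}$ and that *the current node never forces the formula of the current claim*. In particular, the required choices exist.

The state is primitive recursive in $g$ and $t$. By the recursion theorem, fix $g$ so that for all $B\in X$,
$$\mathsf{HA}\vdash\ [B]\leftrightarrow\exists t\,(w_t\Vdash B).\tag{3.2}$$
Here $w_t\Vdash B$ abbreviates a finite disjunction over the nodes that force $B$.

**Lemma 3.4.** *For $B\in X$, $\mathsf{HA}\vdash[B]\to B^\circ$.*

*Proof.* Use induction on $B$. The basic case is trivial. By (3.2), $[C\wedge D]$ implies $[C]\wedge[D]$, and $[C\vee D]$ implies $[C]\vee[D]$. Finally, $[s\to D]$ and $[s]$ together imply $[D]$, as one sees by taking the later of the two witnessing times. ∎

**Lemma 3.5.** *For $C\in X$, $\mathsf{HA}$ proves: if the claim at time $t$ is $(C,e)$ and is correct, then there is a jump $t'\ge t$.*

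*Proof.* Use external induction on $C$ and reason in $\mathsf{HA}$. Whether a bounded interval contains a jump is decidable, so the case distinctions below are constructive.

If $C$ is basic, Lemma 2.4(1) gives $[C]$, so $w_n\Vdash C$ for some $n$. Since $w_t\nVdash C$, we have $n>t$ and $w_n\ne w_t$. Only a jump can alter a state with a basic claim, so there is a jump in $[t,n)$.

If $C$ is a conjunction and $t$ is not a jump, the next claim is correct by Lemma 2.4(2). Apply the induction hypothesis.

If $C$ is a disjunction, then $e$ halts within $n$ steps for some $n\ge t$. Either $[t,n]$ contains a jump, or the disjunction rule is applied to this claim during that interval. In the second case the new claim is correct by Lemma 2.4(3). Apply the induction hypothesis.

If $C=s\to D$ and $t$ is not a jump, then $w_{t+1}\Vdash s$, so $[s]$ holds. The next claim is correct by Lemma 2.4(4). Apply the induction hypothesis. ∎

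**Lemma 3.6.** *For $\Box B\in X$, $\mathsf{HA}\vdash\Box B^\circ\leftrightarrow[\Box B]$.*

*Proof.* Reason in $\mathsf{HA}$. Assume $\Box B^\circ$. Lemma 2.4(5) gives $e$ and a proof $d$ of $\bar e:B^\circ$. Let $t=\langle\ulcorner B\urcorner,e,d\rangle$. Either $w_t\Vdash\Box B$ already, or $t$ is a jump and $w_{t+1}\Vdash\Box B$. Thus $[\Box B]$ holds.

Conversely, assume $w_t\Vdash\Box B$. By Lemma 3.4 it suffices to prove $\Box[B]$.

If there is no jump before $t$, then $w_t=r$. Since $r$ is $X$-sound, it forces $B$. So $[B]$ holds, and $\Box[B]$ follows by $\Sigma_1$-completeness.

Otherwise, let $j$ be the last jump before $t$, and let $(C,e)$ be the claim it creates. The jump rule gives $\Box(\dot e:C^\circ)$. By $\Sigma_1$-completeness, the following facts are also provable:

- the claim at time $j+1$ is $(C,e)$;
- no jump lies strictly between $j$ and $t$;
- $w_t\Vdash\Box B$.

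Now reason under the box. Lemma 3.5, which is available for each of the finitely many $C$, gives a jump $t'>j$. Necessarily $t'\ge t$. Then $w_t\preccurlyeq w_{t'}\sqsubset w_{t'+1}$, so $w_{t'+1}\Vdash B$ and $[B]$ holds. This proves $\Box[B]$. ∎

*Proof of Theorem 3.3.* Put $\sigma(p):=[p]$ for $p\in X$, and give the other variables arbitrary $\Sigma_1$ values. Induction on $B\in X$ gives $\mathsf{HA}\vdash\sigma_{\mathsf{HA}}(B)\leftrightarrow B^\circ$, using (3.2) for $\bot$ and Lemma 3.6 for boxes.

In $\mathbb N$ there are no jumps. Indeed, the claim created by a jump is provably correct, and hence correct. By Lemma 3.5, every jump would be followed by another. This is impossible, because each jump moves strictly upward in a finite order.

So $w_t=r$ for all $t$. By (3.2), $[s]$ is true exactly when $r\Vdash s$. ∎

### 3.3 Arithmetical completeness

**Lemma 3.7.** *Let $L\supseteq\mathsf{iGLC_a}$ be closed under modus ponens and necessitation. Suppose that every boxed subformula $\Box C$ of $A$ is simple and satisfies $L\vdash\Box C\to\Box\widehat C$. Let $R$ be the set of formulas $\Box C\to\widehat C$ for these $\Box C$. In each case below there is a $\Sigma_1$-substitution $\sigma$ with the stated property.*

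1. *If $L\underline{\mathsf P}+R\nvdash A$, then $\mathbb N\not\models\sigma_{\mathsf{HA}}(A)$.*
2. *If $L\nvdash A$, then $\mathsf{HA}\nvdash\sigma_{\mathsf{HA}}(A)$.*
3. *If $L\underline{\mathsf P}\nvdash A$, then $\mathsf{PA}\nvdash\sigma_{\mathsf{HA}}(A)$.*

*Proof.* (1) Let $X$ consist of the basic subformulas of $A$ and their subformulas. Take a prime extension $u$ of $L\underline{\mathsf P}+R$ that omits $A$. Since $R\subseteq u$, the node $|u|$ of Lemma 3.1 is $X$-sound. Theorem 3.3 gives $\sigma$ such that, for basic $s\in X$, the sentence $\sigma_{\mathsf{HA}}(s)$ is true exactly when $s\in u$. By excluded middle, membership in $u$ obeys the classical truth tables. Hence $\sigma_{\mathsf{HA}}(A)$ is false.

(2) The formula $A^*$ is simple and implies $A$, so some prime extension of $L$ omits $\widehat{A^*}$. Lemma 3.1, applied to the subformulas of $A^*$, gives a strong model refuting $A^*$. Now apply Lemma 3.2 and Theorem 3.3, with $X$ the set of subformulas of $\Box A^*$. They give $\sigma$ for which $\sigma_{\mathsf{HA}}(\Box A^*)$ is false. By Theorem 2.1, so is $\sigma_{\mathsf{HA}}(\Box A)$.

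(3) We have $L\nvdash\operatorname{cnf}(A)$. Apply (2) to this formula and use (2.1). ∎

**Theorem 3.8.** *The following logics are as stated, and all three are decidable:*
$$\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)=\mathsf{iH}_\sigma\underline{\mathsf{SP}},\quad \mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathsf{PA})=\mathsf{iH}_\sigma\underline{\mathsf P},\quad \mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathsf{HA})=\mathsf{iH}_\sigma .$$

*Proof.* Soundness follows from Theorem 2.3 and the truth of $\mathsf{HA}$. For completeness, $A$ and $A^-$ are equivalent in $\mathsf{iH}_\sigma$, and hence under every $\Sigma_1$-substitution. Apply Lemma 3.7 to $L=\mathsf{iH}_\sigma$ and $A^-$. Its hypothesis follows from $\mathsf{Le}^+$ and 4, and the formulas of $R$ then follow from $\underline{\mathsf S}$.

For decidability, form $X$ from $A^-$ as in Lemma 3.7(1). That proof shows that $A$ lies outside the first logic exactly when some strong model with at most $2^{|X|}$ nodes has an $X$-sound node whose values on basic formulas make $A^-$ classically false. This is a finite search. Finally, $A$ belongs to the second logic exactly when $\Box\operatorname{cnf}(A)$ belongs to the first, and to the third exactly when $\Box A$ belongs to the first. ∎

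This proves the first sentence of the Main Theorem.

## 4 Reduction of Arithmetical Completenesses

No further Solovay construction is needed. The translations in this section are adapted from [Vis82, Moj19].

Let $(\cdot)^\Box$ commute with $\bot,\wedge,\vee,\Box$, and put $p^\Box:=\boxdot p$ and $(B\to C)^\Box:=\boxdot(B^\Box\to C^\Box)$. Obtain $A^\downarrow$ by replacing each outermost $\Box B$ in $A$ with $\Box B^\Box$. By induction, $\mathsf{iGL}$ proves that $B^\Box$, $\boxdot B^\Box$, $B^{\Box\Box}$ and $B^{\Box\downarrow}$ are equivalent. Let $\mathsf S^*$ be the schema $\Box B\to B^\Box$.

We use the following facts from [Vis82]. For $T\in\{\mathsf{HA},\mathsf{PA}\}$ there is a translation $\varphi^T$ that commutes with $\bot,\wedge,\vee$ and satisfies $(\varphi\to\psi)^T=\boxdot_T(\varphi^T\to\psi^T)$. The theory $T^*=\{\varphi:T\vdash\varphi^T\}$ verifiably extends $\mathsf{HA}$, and $\mathsf{HA}$ proves
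$$\Box_{T^*}\varphi\leftrightarrow\Box_T\varphi^T,\qquad \varphi^T\to\Box_T\varphi^T,\qquad S^T\leftrightarrow S\quad(S\in\Sigma_1).$$
The logic $\mathsf{iGLCT}$ is arithmetically sound for $\mathsf{PA}^*$. It is sound and complete for finite models with ${\sqsubset}={\prec}$. Likewise, $\mathsf{GL}$ is sound and complete for finite models in which $\preccurlyeq$ is equality and $\sqsubset$ is a strict partial order [Smo85].

Define inner and outer logics by
$$I_{\mathsf{PA}}:=\mathsf{GL},\quad O_{\mathsf{PA}}:=\mathsf{iGL}\overline{\mathsf P},\qquad I_{\mathsf{PA}^*}:=\mathsf{iGLCT},\quad O_{\mathsf{PA}^*}:=\mathsf{iGL}\overline{\mathsf{CT}} .$$
Thus $O_T$ is $\mathsf{iGL}$ plus the boxes of the theorems of $I_T$. For an assignment $\varepsilon$ of $\top$ or $\bot$ to the variables of $A$, obtain $A_\varepsilon$ by applying $\varepsilon$ to the occurrences outside boxes.

**Definition 4.1.** Let $L$ be a system for $\mathcal{PL}(T,U)$ or $\mathcal{PL}_{\Sigma_1}(T,U)$. A *reduction* to $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$ computes from each $A$ a formula $F(A)$ and a modal substitution $\tau_A$, which is the identity in the $\Sigma_1$ case, such that:

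- **R1.** If $\mathsf{iH}_\sigma\underline{\mathsf{SP}}\vdash F(A)$, then $L\vdash A$.
- **R2.** If $\sigma$ is a $\Sigma_1$-substitution and $\sigma_{\mathsf{HA}}(F(A))$ is false, then $U\nvdash(\sigma_T\circ\tau_A)_T(A)$.

This is a computable special case of [Moj19, Definition 4.1].

**Theorem 4.2.** *The following characterizations hold. These logics, and those of Theorem 3.8, are decidable and reduce to $\mathcal{PL}_{\Sigma_1}(\mathsf{HA},\mathbb N)$.*

| $T$ | $U$ | $\mathcal{PL}_{\Sigma_1}(T,U)$ | $\mathcal{PL}(T,U)$ |
|---|---|---|---|
| $\mathsf{HA}^*$ | $\mathsf{HA},\mathsf{PA},\mathbb N$ | $\{A:A^\downarrow\in\mathcal{PL}_{\Sigma_1}(\mathsf{HA},U)\}$ | |
| $\mathsf{HA}^*$ | $\mathsf{HA}^*$ | $\{A:\mathsf{iH}_\sigma\vdash A^\Box\}$ | |
| $\mathsf{PA},\mathsf{PA}^*$ | $\mathsf{HA}$ | $O_T\mathsf{C_a}$ | $O_T$ |
| $\mathsf{PA},\mathsf{PA}^*$ | $\mathsf{PA}$ | $O_T\mathsf{C_a}\underline{\mathsf P}$ | $O_T\underline{\mathsf P}$ |
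| $\mathsf{PA}$ | $\mathbb N$ | $\mathsf{GLC_a}\underline{\mathsf S}$ | $\mathsf{GL}\underline{\mathsf S}$ |
| $\mathsf{PA}^*$ | $\mathsf{PA}^*$ | $\mathsf{iGLCT}$ | $\mathsf{iGLCT}$ |
| $\mathsf{PA}^*$ | $\mathbb N$ | $O_T\mathsf{C_a}\underline{\mathsf{S^*P}}$ | $\{A:\text{all }A_\varepsilon\in\mathcal{PL}_{\Sigma_1}(T,\mathbb N)\}$ |

**Remark 4.3.** Since $\underline{\mathsf T}$ is classically valid, the entries agree with [Moj19], except for $\mathcal{PL}(\mathsf{PA}^*,\mathbb N)$. The arXiv version gives $O_{\mathsf{PA}^*}\underline{\mathsf{S^*P}}$ there. That system proves $\Box p\to p$, which is unsound. Indeed, $\mathsf C$ and Löb's axiom give $\mathsf{iGLCT}\vdash\neg\neg\Box\bot$, so $\mathsf{PA}^*$ proves the false sentence $\neg\neg\Box_{\mathsf{PA}^*}\bot$.

The rest of this section proves Theorem 4.2.

### 4.1 $\Sigma_1$-substitutions

Let $T\in\{\mathsf{HA},\mathsf{PA}\}$, let $\sigma$ be any substitution, and put $\rho(p):=\sigma(p)^T$. Induction on $B$ gives $\mathsf{HA}\vdash(\sigma_{T^*}B)^T\leftrightarrow\rho_T(B^\Box)$. Therefore
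$$\mathsf{HA}\vdash\sigma_{T^*}(\Box B)\leftrightarrow\rho_T(\Box B^\Box).\tag{4.1}$$
If $\sigma$ is a $\Sigma_1$-substitution, we may replace $\rho$ by $\sigma$. With Theorem 3.8, this gives the rows for $\mathsf{HA}^*$.

Define $A^\dagger$ recursively by replacing each outermost $\Box B$ with $\Box\operatorname{cnf}(B^\dagger)$. For $T=\mathsf{HA},\mathsf{HA}^*,\mathsf{PA},\mathsf{PA}^*$, let $h_T(A)$ be $A$, $A^\downarrow$, $A^\dagger$, $A^{\downarrow\dagger}$, respectively. By (4.1) and induction using (2.1), every $\Sigma_1$-substitution satisfies
$$\mathsf{HA}\vdash\sigma_T(A)\leftrightarrow\sigma_{\mathsf{HA}}(h_TA).\tag{4.2}$$
For $U=\mathbb N,\mathsf{HA},\mathsf{PA}$, let $f(A)$ be $h_TA$, $\Box h_TA$, $\Box\operatorname{cnf}(h_TA)$, respectively. For $U=T\in\{\mathsf{HA}^*,\mathsf{PA}^*\}$, let $f(A):=h_T(\Box A)$. Then
$$U\vdash\sigma_T(A)\iff\mathbb N\models\sigma_{\mathsf{HA}}(f(A)).\tag{4.3}$$

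Now let $T\in\{\mathsf{PA},\mathsf{PA}^*\}$. The axiom systems in the table are sound by the derivability conditions, $\Sigma_1$-completeness, the soundness of $I_T$ for $T$, and the truth of $\mathsf{PA}$. For $\underline{\mathsf S^*}$, note that $(\Box B\to B^\Box)^\downarrow$ is equivalent to the reflection instance $\Box B^\Box\to B^\Box$.

For completeness, consider a boxed subformula $\Box C$ of $h_TA$. The formula $C$ is a conjunction of clauses, and so is the body of every box inside it. Thus $C$ is simple. Induction, using $s\to\Box s$, gives
$$\mathsf{iGLC_a}\vdash\widehat C\leftrightarrow\boxdot C,\qquad \mathsf{iGLC_a}\vdash C^\Box\leftrightarrow\boxdot C.\tag{4.4}$$
So Lemma 3.7 applies to $L=O_T\mathsf{C_a}$ and $h_TA$, and its set $R$ follows from either $\underline{\mathsf S}$ or $\underline{\mathsf S^*}$. By (4.2), completeness for $U=\mathsf{HA},\mathsf{PA},\mathbb N$ follows once we know that $O_T\vdash A\leftrightarrow h_TA$.

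For $\mathsf{PA}$, this holds because $\mathsf{GL}\vdash B\leftrightarrow\operatorname{cnf}(B^\dagger)$. For $\mathsf{PA}^*$, we need $\mathsf{iGLCT}\vdash B\leftrightarrow C$, where $C=\operatorname{cnf}(B^{\Box\dagger})$. In a finite model with ${\sqsubset}={\prec}$, a node forces a formula $D$ exactly when $D^\Box$ holds there in classical modal semantics. That semantics validates $\mathsf{GLC_a}$. By (4.4), it makes $C^\Box$, $\boxdot C$, $\boxdot B^\Box$ and $B^\Box$ equivalent, as required.

Finally, if $\mathsf{iGLCT}\nvdash B$, apply Lemma 3.7(2) to $\mathsf{iGLCT}$ and this $C$. Since $\Box C=h_{\mathsf{PA}^*}(\Box B)$, we obtain $\mathsf{PA}^*\nvdash\sigma_{\mathsf{PA}^*}(B)$. This settles both entries for $U=\mathsf{PA}^*$, with $\tau_A$ the identity.

### 4.2 Arbitrary substitutions

The next lemma adapts the substitution method of [AM15].

**Lemma 4.4.** *Let $T\in\{\mathsf{PA},\mathsf{PA}^*\}$ and $L\in\{O_T,O_T\underline{\mathsf P}\}$. From $A$ one can compute a substitution $\tau$ with box-free values such that $L\nvdash A$ implies $L\mathsf{C_a}\nvdash\tau(A)$.*

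*Proof.* Consider the finitely many formulas $\bigwedge_i\boxdot C_i\to B$, where the $\Box C_i$ and $\Box B$ are subformulas of $A$. Take a finite $I_T$-model $M$, of the kind described above, refuting each of these that $I_T$ does not prove. A disjoint union of countermodels will do, and it can be computed because $I_T$ is decidable.

Add the prime extensions $u$ of $L$ as new nodes. Order them by inclusion, and make them $\preccurlyeq$-incomparable with the nodes of $M$. Let $u$ force the variables it contains. Put $u\sqsubset m$ when $m\in M$ forces $\boxdot C$ for every subformula $\Box C$ of $A$ that lies in $u$. The result is a model in which $\sqsubset$ is transitive and conversely well-founded.

By the usual induction, $u$ forces exactly those subformulas of $A$ that it contains. For the box step, suppose $\Box B\notin u$. Then $I_T\nvdash\bigwedge\boxdot C\to B$, where $\Box C$ ranges over the subformulas of $A$ in $u$, since otherwise $O_T\vdash\bigwedge\Box C\to\Box B$. So $M$ contains a successor of $u$ refuting $B$. In particular, if $L\nvdash A$, then $A$ fails at some new node.

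Now change the valuation, using fresh variables. For $m\in M$, let $q_m$ hold exactly at $m$ and its $\sqsubset$-successors. For each variable $p$ of $A$, let $p'$ hold throughout $M$ and at the new nodes containing $p$. Let all other variables hold nowhere.

All variables persist along both relations. Every $\sqsubset$-successor lies in $M$, whose frame validates $I_T$. If $L$ contains $\underline{\mathsf P}$, the new nodes are $\preccurlyeq$-maximal. Hence the new nodes force $L\mathsf{C_a}$.

Put $E_m:=q_m$ if $T=\mathsf{PA}^*$, and $E_m:=q_m\wedge\bigwedge_{n\sqsupset m}\neg q_n$ if $T=\mathsf{PA}$. In both cases, $E_m$ holds exactly at the nodes $\succcurlyeq m$. Define
$$\tau(p):=\Big(p'\wedge\bigwedge_{m\in M}\neg q_m\Big)\vee\bigvee_{m\in M,\ m\Vdash p}E_m ,$$
where $m\Vdash p$ refers to the old valuation. Then $\tau(p)$ holds exactly where $p$ used to hold. So $\tau(A)$ fails at a new node. ∎

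With §4.1, this gives the entries for $U=\mathsf{HA}$ and $U=\mathsf{PA}$, taking $\tau_A:=\tau$.

*The logic $\mathcal{PL}(\mathsf{PA},\mathbb N)$.* Let $\tau_A=\tau$ be the substitution that Lemma 4.4 gives for $A':=\bigwedge(\Box B\to B)\to A$, where $\Box B$ ranges over the subformulas of $A$. If $\mathsf{GL}\underline{\mathsf S}\nvdash A$, then $\mathsf{GL}\nvdash A'$, so $\mathsf{GLC_a}\nvdash\tau(A')$. Since $\tau$ is box-free, every boxed subformula $\Box C$ of $\tau(A)^\dagger$ has $C$ equivalent in $\mathsf{GL}$ to one of the $\tau(B)$. By (4.4), Lemma 3.7(1) applies to $\tau(A)^\dagger$. It gives a $\Sigma_1$-substitution for which $\sigma_{\mathsf{PA}}(\tau A)$ is false.

*The logic $\mathcal{PL}(\mathsf{PA}^*,\mathbb N)$.* Suppose that $\sigma_{\mathsf{PA}^*}(A)$ is false, and let $\varepsilon$ record the truth values of the $\sigma(p)$. By (4.1), $\rho_{\mathsf{PA}}(A_\varepsilon^\downarrow)$ is false. Since $\mathsf{PA}\vdash\rho(p)\to\Box_{\mathsf{PA}}\rho(p)$, the interpretation $\rho_{\mathsf{PA}}$ makes all of $\mathsf{GLC_a}\underline{\mathsf S}$ true. So that system does not prove $A_\varepsilon^\downarrow$. By §4.1, $A_\varepsilon\notin\mathcal{PL}_{\Sigma_1}(\mathsf{PA}^*,\mathbb N)$.

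Conversely, given such an $\varepsilon$, put
$$\tau_A(p):=\begin{cases}p\vee\neg\Box\bot&\text{if }\varepsilon(p)=\top,\\ p\wedge\neg\neg\Box\bot&\text{if }\varepsilon(p)=\bot.\end{cases}$$
By Remark 4.3, $\mathsf{iGLCT}\vdash\tau_A(p)\leftrightarrow p$, so $\tau_A$ does not change the truth values of boxed formulas. Since $\mathsf{PA}^*$ is consistent, $\tau_A(p)$ has truth value $\varepsilon(p)$. Thus $\tau_A(A)$ and $A_\varepsilon$ have the same truth value under every $\sigma_{\mathsf{PA}^*}$. Hence $\tau_A(A)\notin\mathcal{PL}_{\Sigma_1}(\mathsf{PA}^*,\mathbb N)$, and so $A\notin\mathcal{PL}(\mathsf{PA}^*,\mathbb N)$. By (4.3) and Theorem 3.8, we can decide whether a suitable $\varepsilon$ exists and find one. If there is none, let $\tau_A$ be the identity.

### 4.3 Reductions

For every logic $L$ in Theorem 4.2 we now have a computable $\tau_A$ such that
$$A\in L\iff\tau_A(A)\in\mathcal{PL}_{\Sigma_1}(T,U).$$
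Put $F(A):=f(\tau_A(A))$. By (4.3) and Theorem 3.8, $A\in L$ exactly when $\mathsf{iH}_\sigma\underline{\mathsf{SP}}\vdash F(A)$. This gives R1 and decidability. Condition R2 is (4.3) applied to $\tau_A(A)$. This proves Theorem 4.2 and completes the Main Theorem. ∎

## 5 Conclusion

Every completeness result above comes from Lemma 3.7, and so from one canonical model and one arithmetical construction. Leivant's principle enters only in building the model. The construction itself needs just realizability, $\Sigma_1$-completeness, the recursion theorem and the truth of $\mathsf{HA}$.

We have reduced each logic directly to the hardest one, and have not reproved the intermediate reductions drawn in [Moj19]. Arbitrary substitutions for $\mathsf{HA}$ itself lie outside the theorem and are treated in [Moj22].
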